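# Pre-Log Regions and Capacity Bounds for Multiuser Optical Fiber Channels with Real Cross-Phase Modulation Coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract**—Two interference channel models of Ghozlan and Kramer for wavelength-division multiplexing (WDM) are studied for any number $K$ of users and real cross-phase modulation (XPM) coefficients. Pre-log 1 for all users was previously known only at high power, and for $K\ge3$ only for rational coefficients. With group velocity mismatch (GVM), the capacity region is determined within a gap that is bounded independently of the power, the noise and the coefficients. The gap vanishes at high power. Without GVM, a Diophantine condition is shown to be necessary and sufficient for all users to have high-power pre-log 1. It holds for almost all channels if $K\le3$ and for almost none if $K\ge4$. The high-power pre-log region is found for almost all four-user channels, where the symmetric pre-log is $5/6$. The low-noise pre-log region is found for every $K$ when the XPM coefficients are nonzero, and the symmetric pre-log is $2/3$.

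**Index Terms**—Optical fiber, cross-phase modulation, group velocity mismatch, interference channel, Diophantine approximation.

## I. Introduction

The carriers of a WDM system occupy separate bands, but they are not independent channels. The Kerr nonlinearity converts the intensity of each carrier into a phase shift on the others. A user who puts information in its amplitude therefore disturbs the information that its neighbors put in their phases. We ask when all users can exploit both degrees of freedom, and how much is lost when they cannot.

### A. Capacity Estimates

Splett et al. [4] and Mitra and Stark [5] treat nonlinear interference as noise and obtain rates that peak at a finite power. If the interference power is cubic in the launch power, the best launch power scales as the cube root of the noise variance. One of our low-noise schemes is this familiar back-off.

Ghozlan and Kramer [1]–[3] derive interference channel models with and without GVM. They introduce *interference focusing*: the transmitters use only rings whose XPM phases are multiples of $2\pi$. Every user then has high-power pre-log 1 if there are two users or if the coefficients are rational. Their result with GVM assumes integer walk-offs. At low noise they achieve pre-log $1/2$. They leave open the treatment of real coefficients, and whether all users can have low-noise pre-log 1 in either model.

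Secondini et al. [6] and Dar et al. [7] exploit the time correlation of XPM phase noise to improve achievable rates. Keykhosravi et al. [8] show that matched filtering is suboptimal for a memoryless two-user WDM channel. Our receiver for non-zero GVM is related to both ideas.

Ramachandran et al. [9] and Ramachandran [10] give outer bounds and time-sharing inner bounds for a first-order perturbation model. That model does not preserve energy and differs from the ones studied here. To our knowledge, the pre-logs in [1] are the best known for its models.

### B. Contributions and Organization

We answer both questions of [1]. Table I compares the results.

**Table I. Pre-log per user**

| GVM | Limit | Result of [1] | This paper |
|---|---|---|---|
| Yes | high power | 1, for rational coefficients and integer walk-offs | capacity within $o(1)$, for all coefficients and walk-offs |
| Yes | low noise | at least $1/2$ | 1, and capacity within a constant |
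| No | high power | 1, for $K=2$ or rational coefficients | exact condition for 1; exactly $5/6$ for almost all four-user channels |
| No | low noise | at least $1/2$ | exactly $2/3$, and the whole region |

For $K\ge5$, zero GVM and generic coefficients, we show that the symmetric high-power pre-log lies between $1/2+1/(K-1)$ and $5/6$. We do not determine its value.

Sec. II describes the models. Sec. III treats zero GVM and Sec. IV treats non-zero GVM. Sec. V compares the results with interference alignment, and Sec. VI concludes the paper.

### C. Notation

Logarithms are natural and $\chi(x)=\exp(i2\pi x)$. We write $\{x\}$ for the fractional part of $x$, $\|x\|_{\mathbb Z}$ for its distance to the nearest integer, and $x^+=\max(x,0)$. Terms $O(\cdot)$ do not depend on the block length or on the input distributions.

We use two standard bounds. An integer random variable $U$ satisfies
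$$H(U)\le\log(1+\mathbb E|U|)+O(1).\tag{1}$$
If $U$ has at most $m(V)$ possible values given $V$, then $H(U|V)\le\mathbb E\log m(V)$.

## II. Fiber Models

The models of [1] describe one span of fiber with lumped amplification. They keep self-phase modulation (SPM), XPM and possibly GVM. They omit four-wave mixing and dispersion within a band.

Transmitter $k$ sends $X_k^n=(X_k[1],\dots,X_k[n])$ with average power at most $P$. The receiver noises are independent, white and circularly-symmetric Gaussian with variance $N$. The real coefficient matrix $\mathbf H=(h_{k\ell})$ is known to all terminals. Without GVM, the channel is memoryless:
$$Y_k=X_k\exp\Big(i\sum_{\ell=1}^K h_{k\ell}|X_\ell|^2\Big)+Z_k .\tag{2}$$
The model with GVM is given in Sec. IV-A.

The map $x\mapsto x\exp(ih_{kk}|x|^2)$ is a bijection that preserves $|x|$, so we absorb SPM into the input. We also divide all signals by $\sqrt N$ and define, for the scaled inputs,
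$$Q=\sqrt{P/N},\qquad S_k=|X_k|^2,\qquad g_{k\ell}=Nh_{k\ell}/2\pi .$$
The noise now has unit variance and the power constraint is $Q^2$.

**Definition 1.** The tuple $(r_1,\dots,r_K)$ is in the *high-power pre-log region* if there are achievable rate tuples with $R_k/\log(P/N)\to r_k$ for all $k$, as $P\to\infty$ with $N$ fixed. The *low-noise pre-log region* is defined in the same way for $N\to0$ with $P$ fixed.

These are the limits used in [1]. Both regions are closed by a diagonal argument and convex by time sharing. Note that $\log(P/N)=2\log Q$.

## III. Zero Group Velocity Mismatch

### A. Discrete-Time $K$-User Model

After scaling, (2) becomes
$$Y_k=W_k+Z_k,\qquad W_k=X_k\,\chi(\Psi_k),\qquad \Psi_k=\sum_{\ell\ne k}g_{k\ell}S_\ell .$$

For the outer bounds, the blocks $X_1^n,\dots,X_K^n$ are independent and otherwise arbitrary. By Fano's inequality, it suffices to bound $R_k=I(X_k^n;Y_k^n)/n$ uniformly in $n$. A variable without a time index denotes its value at a uniformly chosen time. Thus $H(U^n|V^n)\le nH(U|V)$ and $\mathbb E S_k\le Q^2$.

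### B. Deterministic Approximation

We first replace the noise by quantization, in the spirit of [11]. For $a=1,2,\dots$, divide the ring $a-1\le|x|<a$ into $a$ equal sectors, called *cells*. Each cell has area at least $\pi$ and diameter less than 8. Let $B_k$ be the cell containing $W_k$, and define
$$A_k=1+\lfloor|X_k|\rfloor,\qquad J_k=\lfloor A_k\{\Psi_k\}\rfloor .$$
Thus $J_k$ is the interference phase at the resolution of receiver $k$. By (1), Jensen's inequality and $\mathbb E A_k^2\le(1+Q)^2$, both $H(A_k)$ and $\mathbb E\log A_k$ are at most $\log Q+O(1)$.

**Lemma 2.** There is an absolute constant $C$ such that
$$\big|I(X_k^n;Y_k^n)-H(B_k^n)+H(J_k^n|A_k^n)\big|\le Cn .$$

**Proof.** We drop the index $k$. The chain rule gives
$$I(X^n;Y^n)=I(W^n;Y^n)-I(W^n;Y^n|X^n).$$
Suppose $U[j]$ is a discrete function of $W[j]$ that locates it within distance 8 of a reference point. Then
$$H(U^n)-\sum_jH(U[j]\,|\,Y[j])\le I(W^n;Y^n)\le H(U^n)+n\log65 .$$
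The upper bound uses the capacity of a Gaussian channel with power 64. Lemma 11 in Appendix A bounds each $H(U[j]|Y[j])$ by an absolute constant, provided every disc of radius $r$ contains $O(1+r^2)$ reference points.

For the first term of the chain rule, take $U=B$ and one reference point per cell. The counting condition follows by comparing areas.

For the second term, condition on $X^n=x^n$ and take $U=J$, with reference points $x\chi(u/A)$ for $0\le u<A$. The error is at most $2\pi|x|/A\le2\pi$. If $A\ge2$ then $|x|\ge A/2$, so points whose indices differ cyclically by $m$ are at least $2m$ apart. The counting condition again holds. Finally, $H(J^n|X^n)=H(J^n|A^n)$ because $\Psi^n$ is independent of $X^n$. ∎

Ring $a$ has $a$ cells, so Lemma 2 gives
$$R_k\le\tfrac1nH(A_k^n)+\mathbb E\log A_k-\tfrac1nH(J_k^n|A_k^n)+O(1).\tag{3}$$
Conversely, suppose the inputs are i.i.d. in time, with uniform phases independent of the amplitudes. Then $B_k$ is uniform given $A_k$. By treating interference as noise, the users simultaneously achieve
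$$R_k=H(A_k)+\mathbb E\log A_k-H(J_k|A_k)-O(1).\tag{4}$$

**Lemma 3.** Suppose that, given $V$, the power $S_k$ lies in an interval of length $D=D(V)\le\infty$. Then
$$H(A_k|V)\le\mathbb E\log\min\{A_k,\;1+D/A_k\}+O(\log\log Q).$$

**Proof.** By (1), the level $\nu=\lfloor\log_2A_k\rfloor$ has entropy $O(\log\log Q)$. Given $\nu$, the variable $A_k$ has at most $2^\nu\le A_k$ values. If $\nu\ge1$ then $|X_k|\ge2^{\nu-1}$, so $(V,\nu)$ confines $|X_k|$ to an interval of length $D/2^\nu$. This leaves at most $2+D/2^\nu\le2(1+D/A_k)$ values of $A_k$. If $\nu=0$ then $A_k=1$. ∎

### C. High-Power Pre-Logs

**Definition 4.** For an integer vector $c=(c_k)_{k\ne\ell}$, let $|c|=\sum|c_k|$. The *exponent* $\omega_\ell$ of user $\ell$ is the supremum of the $\omega>0$ for which
$$0<\Big|\sum_{k\ne\ell}c_kh_{k\ell}\Big|\le|c|^{-\omega}\tag{5}$$
has infinitely many solutions. If there is no such $\omega$, then $\omega_\ell=0$.

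**Theorem 5 (Full Pre-Log).** For every $K$ and every real $\mathbf H$, the high-power pre-log tuple $(1,\dots,1)$ is achievable if and only if $\omega_\ell\le1$ for all $\ell$. If $\omega_\ell>1$, then every achievable tuple satisfies
$$\sum_kr_k\le K-\frac12+\frac1{1+\omega_\ell}.\tag{6}$$

To interpret the condition, let $d_\ell$ be the dimension over $\mathbb Q$ of the span of $\{h_{k\ell}:k\ne\ell\}$. We recall some standard facts [15].

- If $d_\ell\le1$, the nonzero sums in (5) are bounded away from zero, so $\omega_\ell=0$. This covers the zero-GVM results of [1].
- If $d_\ell=2$, then $\omega_\ell+1$ is the irrationality exponent of the ratio of two rationally independent entries. This exponent is 2 for almost all reals and, by Roth's theorem, for all algebraic irrationals. It is infinite for Liouville numbers.
- If $d_\ell\ge3$, Dirichlet's theorem gives $\omega_\ell\ge d_\ell-1\ge2$.

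Three users therefore achieve $(1,1,1)$ for almost all $\mathbf H$ and for all algebraic $\mathbf H$, but not for all $\mathbf H$. The next theorem quantifies the generic loss for more users.

**Theorem 6 (Generic Coefficients).** Let $\mathcal R_K$ be the set of $r\ge0$ for which some $t\in[0,1]^K$ satisfies
$$2r_\ell\le t_\ell+\min\Big\{1,\Big(3-\sum_{k\ne\ell}t_k\Big)^+\Big\},\qquad \ell=1,\dots,K .$$
For Lebesgue-almost all $\mathbf H$, the following statements hold at high power.

1. The pre-log region contains $\mathcal R_K$. In particular, for $K\ge3$ all users simultaneously achieve $\frac12+\frac1{K-1}$.
2. For $K\ge4$, every achievable tuple satisfies $\sum_kr_k\le5K/6$.
3. For $K=4$, the pre-log region equals $\mathcal R_4$, and the largest symmetric pre-log is $5/6$.

The symmetric point in part 1 corresponds to $t_k=2/(K-1)$.

### D. Inner Bound: Interference Focusing

We relax the focusing of [1] in two ways. The interference phase need only be close to a focus, and receiver $k$ may have $q_k$ equally spaced foci.

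**Lemma 7.** Fix $s,t\in[0,1]^K$ and $0<\epsilon<1$, and let $q_k=\lceil Q^{1-t_k}\rceil$. Suppose that for each $\ell$ with $s_\ell>0$, and each integer vector with $|c_k|q_k\le Q^{1-\epsilon}$ for all $k\ne\ell$, the number $\theta=\sum_{k\ne\ell}c_kq_kg_{k\ell}$ satisfies
$$\theta=0\quad\text{or}\quad|\theta|\ge Q^{s_\ell-2-\epsilon}.\tag{7}$$
If $Q$ is large, the rates $R_k=(s_k+t_k-4\epsilon)\log Q-O(1)$ are achievable.

**Proof.** A user with $s_\ell\le2\epsilon$ uses the single ring $S_\ell=Q^2$, which causes only constant phase shifts. For any other user, apply Lemma 12 in Appendix B with
$$\gamma_k=q_kg_{k\ell},\qquad\eta_k=q_kQ^{2\epsilon-1},\qquad\Lambda=Q^{2-s_\ell+2\epsilon}.$$
By (7), each term of the sum $\Sigma$ in that lemma has $\Lambda|\theta|\ge Q^\epsilon$, or has $\eta_k|c_k|>Q^\epsilon$ for some $k$. The function $\hat\rho$ decays faster than any power. Hence, for any fixed $p$, each term is at most $O(Q^{-p})\prod_k(1+\eta_k|c_k|)^{-2}$. Since $\eta_k\ge1/Q$, we get $\Sigma=O(Q^{K-1-p})$, which is less than 1 for $p=K$ and large $Q$.

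It follows that every interval of length $2\Lambda$ contains a power $S$ such that
$$\operatorname{dist}\big(g_{k\ell}S,\ \mathbb Z/q_k\big)\le Q^{2\epsilon-1}\quad\text{for all }k\ne\ell .$$
Partition $[Q^2/4,Q^2]$ into intervals of length $2\Lambda$, and choose such a power from every second interval. For large $Q$ this gives at least $Q^{s_\ell-2\epsilon}/8$ rings. Their powers differ by at least $2\Lambda\ge2Q$, so their amplitudes differ by at least 1.

Use these rings with equal probabilities and uniform phase. Every user then has
$$H(A_k)\ge(s_k-2\epsilon)\log Q-O(1),\qquad\mathbb E\log A_k\ge\log Q-O(1).$$
Moreover, $\Psi_k$ is within $KQ^{2\epsilon-1}$ of a fixed translate of $\mathbb Z/q_k$. Given $A_k\le Q+1$, the variable $J_k$ thus has $O(q_kQ^{2\epsilon})$ values. Substituting into (4) completes the proof. ∎

**Proof of sufficiency in Theorem 5.** Take $s_k=t_k=1$, so that $q_k=1$. Since $\omega_\ell\le1$, there is a $\kappa>0$ such that every nonzero $\theta$ satisfies $|\theta|\ge\kappa|c|^{-1-\epsilon}$. For $|c|\le KQ^{1-\epsilon}$ and large $Q$, this is at least $Q^{-1-\epsilon}$. Thus (7) holds. Now let $\epsilon\to0$. ∎

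**Proof of part 1 of Theorem 6.** Fix rational $t$ and $\epsilon$. Put
$$\sigma_\ell=\sum_{k\ne\ell}t_k,\qquad s_\ell=\min\{1,(3-\sigma_\ell)^+\},\qquad\delta=Q^{1-\sigma_\ell-\epsilon/2}.$$
Restrict $\mathbf H$ to a bounded cube. If $c_k\ne0$, the set of $\mathbf H$ with $|\sum_{j\ne\ell}c_jq_jh_{j\ell}|<\delta$ has measure $O(\delta/(|c_k|q_k))$.

Each $c_j$ with $|c_j|q_j\le Q$ has at most $3Q^{t_j}$ values. The union of these sets over all such $c\ne0$ therefore has measure
$$O\Big(\sum_{k\ne\ell}\delta\,Q^{t_k-1}\,Q^{\sigma_\ell-t_k}\log Q\Big)=O(Q^{-\epsilon/2}\log Q).$$
This is summable over $Q=2^m$. By the Borel–Cantelli lemma, almost every $\mathbf H$ avoids the union for all large $m$.

If $s_\ell>0$ then $s_\ell-2\le1-\sigma_\ell$, so (7) holds for these $Q$. For other $Q$, use the scheme for the largest power of two below $Q$. There are countably many cubes and rational pairs $(t,\epsilon)$, and the pre-log region is closed. It therefore contains $\mathcal R_K$. ∎

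### E. Outer Bound

Define $\tilde J_k=\lfloor Q\{\Psi_k\}\rfloor$. This variable has at most $2+Q/A_k$ values given $(J_k,A_k)$, and $\tilde J_k^n$ is independent of $A_k^n$. Hence
$$H(\tilde J_k^n)\le H(J_k^n|A_k^n)+n\,\mathbb E\log(2+Q/A_k).$$
Combining this with (3) and $\mathbb E\log(2A_k+Q)\le\log Q+O(1)$ gives
$$R_k\le\tfrac1nH(A_k^n)+\log Q-\tfrac1nH(\tilde J_k^n)+O(1).\tag{8}$$

Next, fix $\ell$ and a set $\mathcal T$ of other users. Let $V$ consist of the inputs $X_k$, $k\ne\ell$, and the variables $\tilde J_k$, $k\in\mathcal T$. Since $A_\ell^n$ is independent of the other inputs, the chain rule gives
$$\tfrac1nH(A_\ell^n)\le\sum_{k\in\mathcal T}\tfrac1nH(\tilde J_k^n)+H(A_\ell|V).\tag{9}$$
Given $V$, each number $g_{k\ell}S_\ell$ with $k\in\mathcal T$ is confined modulo 1 to an interval of length $1/Q$.

**Proof of (6) and of necessity in Theorem 5.** Fix $1<\omega<\omega_\ell$ and let $c$ run through infinitely many solutions of (5). Put $\theta=\sum_{k\ne\ell}c_kg_{k\ell}$ and choose the power so that $Q^2=|c|/|\theta|$. Then $Q\to\infty$ and
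$$\log|c|\le\frac2{1+\omega}\log Q+O(1).\tag{10}$$

Let $\mathcal T$ contain all users except $\ell$. Then
$$\theta S_\ell\in v+m+[0,|c|/Q],$$
where $v\in[0,1)$ is a function of $V$ and $m$ is an integer random variable. We have $\mathbb E|m|=O(|\theta|Q^2+|c|)=O(|c|)$, so $H(m)\le\log|c|+O(1)$.

Given $(V,m)$, the power $S_\ell$ lies in an interval of length $|c|/(Q|\theta|)=Q$. Therefore
$$\begin{aligned}
R_\ell&\overset{(a)}\le\sum_{k\ne\ell}\tfrac1nH(\tilde J_k^n)+H(A_\ell|V)+\mathbb E\log A_\ell+O(1)\\
&\overset{(b)}\le\sum_{k\ne\ell}\tfrac1nH(\tilde J_k^n)+\log|c|+\mathbb E\log(A_\ell+Q)+O(\log\log Q),
\end{aligned}$$
where $(a)$ follows from (3) and (9), and $(b)$ follows by revealing $m$ and using Lemma 3.

For $k\ne\ell$, (8) gives $R_k\le2\log Q-H(\tilde J_k^n)/n+O(1)$. The interference entropies cancel in the sum:
$$\sum_kR_k\le(2K-1)\log Q+\log|c|+O(\log\log Q).$$
Use (10), divide by $2\log Q$, and let $\omega\to\omega_\ell$. This proves (6), whose right-hand side is less than $K$. ∎

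The bound was proved along a sequence of powers, which suffices for the limit in Definition 1.

**Proof of parts 2 and 3 of Theorem 6.** Let $\mathcal T=\{k_1,k_2,k_3\}$, and put $\alpha=h_{k_2\ell}/h_{k_1\ell}$ and $\alpha'=h_{k_3\ell}/h_{k_1\ell}$. Fix a rational $0<\epsilon<1$. The series $\sum_m m^{-2/(2-\epsilon/2)}$ converges. By the Borel–Cantelli lemma, almost every $\mathbf H$ thus has a $\kappa>0$ such that
$$\max\{\|m\alpha\|_{\mathbb Z},\|m\alpha'\|_{\mathbb Z}\}\ge\kappa|m|^{-1/(2-\epsilon/2)}\quad\text{for all integers }m\ne0.\tag{11}$$

Reveal $\lfloor S_\ell/Q^{2-\epsilon}\rfloor$ in addition to $V$. By (1), this costs at most $\epsilon\log Q+O(1)$. Two powers consistent with the revealed data have a difference $D$ satisfying $|D|\le Q^{2-\epsilon}$ and $\|g_{k\ell}D\|_{\mathbb Z}\le1/Q$ for $k\in\mathcal T$.

Let $m$ be the integer nearest to $g_{k_1\ell}D$. Then $m=O(Q^{2-\epsilon})$, and the left-hand side of (11) is $O(1/Q)$. For large $Q$, (11) forces $m=0$. Thus $D=O(1/Q)$, and $A_\ell$ has $O(1)$ possible values. We conclude that
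$$H(A_\ell|V)\le\epsilon\log Q+O(1).\tag{12}$$

Now consider codes achieving a pre-log tuple $r$. Pass to a subsequence on which
$$\frac{H(A_k^n)}{n\log Q}\to s_k,\qquad\frac{H(\tilde J_k^n)}{n\log Q}\to1-t_k,$$
where $s,t\in[0,1]^K$. Equations (8), (9) and (12), with $\epsilon\to0$, give
$$2r_\ell\le s_\ell+t_\ell,\qquad s_\ell\le\sum_{k\in\mathcal T}(1-t_k)$$
for every $\ell$ and every set $\mathcal T$ of three other users. For $K=4$ this says that $r\in\mathcal R_4$.

For $K\ge4$, choose $\mathcal T=\{\ell+1,\ell+2,\ell+3\}$ modulo $K$. Since $s_\ell\le1$, we have $s_\ell\le\frac23+\frac13\sum_{k\in\mathcal T}(1-t_k)$. Summing over $\ell$ gives $2\sum_\ell r_\ell\le5K/3$. ∎

### F. Low-Noise Pre-Logs

We now fix $P$ and let $N\to0$, so that $g_{k\ell}=h_{k\ell}P/(2\pi Q^2)$.

**Theorem 8 (Low-Noise Region).** Let $K\ge2$ and $h_{k\ell}\ne0$ for all $k\ne\ell$. The low-noise pre-log region is
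$$\big\{r\in[0,1]^K:\ 5r_k+4r_\ell\le6\text{ for all }k\ne\ell\big\}.$$
In particular, the largest symmetric pre-log is $2/3$.

**Proof.**

*1) Inner Bound:* Let $|X_k|$ be uniform on $\{0,1,\dots,\lfloor Q^{\alpha_k}\rfloor\}$, with independent uniform phase. Both $H(A_k)$ and $\mathbb E\log A_k$ equal $\alpha_k\log Q+O(1)$. Also $|\Psi_k|=O(\max_{\ell\ne k}Q^{2\alpha_\ell-2})$.

If all $\alpha_k=2/3$, then $A_k|\Psi_k|=O(1)$, so $H(J_k|A_k)=O(1)$. By (4), the tuple $(2/3,\dots,2/3)$ is achievable.

If $\alpha_1=1$ and all other $\alpha_k=1/2$, then $H(J_1|A_1)=O(1)$. For the other users we use $H(J_k|A_k)\le\mathbb E\log A_k$. By (4), the tuple $(1,1/4,\dots,1/4)$ is achievable.

Time sharing gives user 1 any pre-log $r_1\in[2/3,1]$ while all others get $(6-5r_1)/4$. Every point of the claimed region is dominated by a permutation of such a point.

*2) Outer Bound:* The bound $r_k\le1$ follows from (3). For the remaining bounds, consider users 1 and 2 and reveal all other inputs to both receivers. This reduces the problem to $K=2$.

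We pair each amplitude with the interference it causes, as in [12]. Independence gives
$$H(A_1^n)\le H(J_2^n|A_2^n)+nH(A_1|J_2,A_2),$$
and similarly with the users exchanged. Adding (3) for both users, we get
$$R_1+R_2\le\mathbb E\log(A_1A_2)+H(A_1|J_2,A_2)+H(A_2|J_1,A_1)+O(1).\tag{13}$$

Since $\mathbb E|\Psi_2|=O(1)$, revealing $\lfloor\Psi_2\rfloor$ costs $O(1)$. The triple $(\lfloor\Psi_2\rfloor,J_2,A_2)$ confines $S_1$ to an interval of length $O(Q^2/A_2)$. Lemma 3, applied to each user, gives up to terms $O(\log\log Q)$
$$\begin{aligned}
H(A_1|J_2,A_2)&\le\mathbb E\log\Big(1+\frac{Q^2}{A_1A_2}\Big),\\
H(A_2|J_1,A_1)&\le\mathbb E\log\min\Big\{A_2,\,1+\frac{Q^2}{A_1A_2}\Big\}\le\mathbb E\log\Big(1+\frac Q{\sqrt{A_1}}\Big).
\end{aligned}$$
The last step uses $\min\{x,1+y\}\le1+\sqrt{xy}$. Substituting into (13), we have
$$\begin{aligned}
R_1+R_2&\le\mathbb E\log(A_1A_2+Q^2)+\mathbb E\log(\sqrt{A_1}+Q)-\tfrac12\mathbb E\log A_1+O(\log\log Q)\\
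&\le3\log Q-\tfrac12\mathbb E\log A_1+O(\log\log Q),
\end{aligned}\tag{14}$$
where the second step follows from Jensen's inequality and $\mathbb E[A_1A_2]\le(1+Q)^2$.

Finally, (3) and Lemma 3 with $D=\infty$ give $R_1\le2\,\mathbb E\log A_1+O(\log\log Q)$. Adding four times (14) yields
$$5R_1+4R_2\le12\log Q+O(\log\log Q).\qquad∎$$

If we assume only $h_{21}\ne0$, we can bound $H(A_2|J_1,A_1)$ in (13) by $\log Q+O(1)$ and obtain $r_1+r_2\le3/2$. A single nonzero XPM coefficient thus prevents all users from having low-noise pre-log 1.

## IV. Non-Zero Group Velocity Mismatch

### A. Continuous-Time Model

Measure time $t$ in symbol periods. For $k\ne\ell$, let the real number $M_{k\ell}\ne0$ be the walk-off of carrier $\ell$ relative to carrier $k$. Let $\mathcal I_{k\ell}$ be the interval with endpoints 0 and $M_{k\ell}$. Inputs outside the block are zero. Receiver $k$ observes
$$Y_k(t)=X_k[\lfloor t\rfloor]\,\chi(\Psi_k(t))+Z_k(t),\qquad
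\Psi_k(t)=\sum_{\ell\ne k}g_{k\ell}\int_{\mathcal I_{k\ell}}S_\ell[\lfloor t-u\rfloor]\,du,\tag{15}$$
where $Z_k(t)$ is white Gaussian noise of unit spectral density. This is the solution of the coupled equations in [1] for rectangular pulses. The filter bank outputs are
$$Y_{k,f}[j]=\int_0^1Y_k(j+u)\chi(-fu)\,du,\qquad f\in\mathbb Z .$$
For integer walk-offs, they are exactly the discrete-time model of [1, Sec. IV-B].

**Theorem 9 (Capacity with GVM).** For every $K$, every real $\mathbf H$ and all nonzero walk-offs, achievable rates satisfy $R_k\le\log(1+P/N)$. Conversely, all users simultaneously achieve
$$R_k=\log(1+P/N)-\Gamma$$
with finite filter banks, where the gap $\Gamma$ has the following properties.

1. It is bounded by a constant that depends only on $K$ and the fractional parts of the walk-offs.
2. It tends to zero as $P\to\infty$ with the other parameters fixed.

In particular, both pre-log regions equal $[0,1]^K$.

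The outer bound is the genie argument of [1]: a receiver that knows the other inputs can undo the rotation in (15) and is left with a Gaussian channel.

For the inner bound, separate the blocks by $\lceil\max|M_{k\ell}|\rceil$ zeros. The channel is then memoryless from block to block, and the overhead vanishes as $n\to\infty$. For fixed $n$, the filters are a complete orthonormal system, so the mutual information of a growing finite bank converges to $I(X_k^n;Y_k)$. Here $Y_k$ denotes the waveform on $[1,n+1]$. It therefore suffices to bound $I(X_k^n;Y_k)/n$ from below.

### B. Inner Bound: Phase Tracking

Fix a receiver $k$. Let the *knots* $\tau_0<\tau_1<\cdots$ be the points of $[1,n+1]$ that lie in $\mathbb Z$ or in some $M_{k\ell}+\mathbb Z$. The function $\Psi_k$ is continuous, and it is affine between consecutive knots. Each symbol contains at most $K$ such segments. Their lengths are at least some $\lambda>0$ that depends only on the fractional parts of the walk-offs.

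On each segment the receiver sees a tone, whose frequency reveals the increment of $\Psi_k$. Continuity then links the phases of successive symbols.

**Lemma 10.** Let the inputs be bounded and independent across users. Suppose that $X_k[j]$ is a fixed function of $\tilde X[j]$, where the $\tilde X[j]$ are i.i.d. with a density and
$$|X_k[j]-\tilde X[j]|\le\xi,\qquad aQ\le|X_k[j]|\le bQ,\qquad aQ\sqrt\lambda\ge2 .$$
Suppose there are integers $G_i$, determined by the other users' inputs, such that
$$|\Psi_k(\tau_i)-\Delta G_i/Q|\le\beta/Q$$
and each $D_i=G_{i+1}-G_i$ has at most $F$ values. Then
$$\liminf_{n\to\infty}\tfrac1nI(X_k^n;Y_k)\ge h(\tilde X)-\log\!\big(\pi e[1+(\xi+2\pi b\beta)^2]\big)-K\log(1+\Xi),\tag{16}$$
where, for an absolute constant $C$,
$$\Xi=Ce^{2(1+2\pi b\beta)^2}\Big(\sum_{m\ge1}e^{-\lambda a^2\Delta^2m^2/96}+Fe^{-\lambda a^2Q^2/96}\Big).$$

**Proof.** Let $G=(G_i)$, and let $\hat\Psi$ interpolate the values $\Delta G_i/Q$ linearly between the knots. Then $|\Psi_k-\hat\Psi|\le\beta/Q$ everywhere. We have
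$$I(X_k^n;Y_k)=I(\tilde X^n;Y_k)\ge I(\tilde X^n;Y_k,G)-H(G_0)-\sum_iH(D_i|Y_k).\tag{17}$$
The term $H(G_0)$ is bounded independently of $n$.

*1) Rate with Known Phase:* From $(Y_k,G)$ one can compute
$$T[j]=\int_j^{j+1}Y_k(t)\chi(-\hat\Psi(t))\,dt .$$
Its signal part is within $\xi+2\pi b\beta$ of $\tilde X[j]$. Given all inputs, its noise part is Gaussian with zero mean and unit variance. The Gaussian maximum-entropy bound gives
$$I(\tilde X^n;Y_k,G)\ge nh(\tilde X)-\sum_jh(\tilde X[j]-T[j])\ge nh(\tilde X)-n\log\!\big(\pi e[1+(\xi+2\pi b\beta)^2]\big).$$

*2) Cost of Tracking:* Consider segment $i$, of length $\lambda_i\in[\lambda,1]$, inside symbol $j$. Rescale it to $-\frac12\le u\le\frac12$ while keeping unit noise. This multiplies the signal by $\sqrt{\lambda_i}$.

Let $\zeta$ be the Gaussian integer nearest to the value of $\sqrt{\lambda_i}X_k[j]\chi(\hat\Psi)$ at the midpoint. The noiseless signal is within $L^2$ distance $1+2\pi b\beta$ of the tone
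$$w_{\zeta,D_i}(u)=\zeta\,\chi(\Delta D_iu/Q).$$
We have $|\zeta|\ge aQ\sqrt\lambda/2$. Lemma 13 in Appendix C thus gives
$$\|w_{\zeta,D}-w_{\zeta',D+m}\|^2\ge\frac{|\zeta-\zeta'|^2}6+\frac{\lambda a^2}{12}\min\{Q^2,\Delta^2m^2\}.$$

Apply Lemma 11 with $U=(\zeta,D_i)$ and $\varphi(U)=D_i$. The sum over $\zeta'$ is bounded by an absolute constant. The terms with $\Delta|m|\le Q$ give the series in $\Xi$, and there are at most $F$ other values of $m$. Hence $H(D_i|Y_k)\le\log(1+\Xi)$. There are at most $Kn$ segments, so (17) gives (16). ∎

**Proof of part 1 of Theorem 9.** For bounded $Q$ there is nothing to prove, so suppose $Q\sqrt\lambda\ge8$. Each user draws $\tilde X$ uniformly from the annulus $Q/2\le|x|\le Q$ and rounds its amplitude down to an integer. Let $G_i$ be the integer nearest to $Q\Psi_k(\tau_i)$. Lemma 10 applies with
$$a=\tfrac14,\qquad b=\xi=\Delta=1,\qquad\beta=\tfrac12 .$$

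The increment of $\Psi_k$ over a segment is determined by two amplitudes of each interferer. Given this increment, $D_i$ has at most three values. We may therefore take $F=3(Q+1)^{2K}$, whatever $\mathbf H$ is. Thus $\Xi$ is bounded in terms of $K$ and $\lambda$. Since $h(\tilde X)=\log(3\pi Q^2/4)$, the claim follows from (16). ∎

### C. Interference Focusing on a Fine Grid

To remove the gap, we focus $\Psi_k$ near a grid whose spacing is large compared with the phase resolution $1/Q$.

**Proof of part 2 of Theorem 9.** Fix $0<\epsilon<1$ and choose the following parameters independently of $Q$.

First, truncate and rescale a Gaussian density to obtain a variable $\tilde X_0$ with
$$0<2a\le|\tilde X_0|\le b,\qquad\mathbb E|\tilde X_0|^2\le1,\qquad h(\tilde X_0)\ge\log(\pi e)-\epsilon .$$
Put $\tilde X=Q\tilde X_0$ and $\beta=\epsilon/(2\pi b)$. Choose $\Delta$ so large that the series in $\Xi$ is at most $\epsilon$ at every receiver.

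By (15), every knot value at every receiver is a sum of at most $p$ terms $\gamma S_\ell[j]$. The number $p$ is fixed, and $\gamma$ ranges over a fixed finite set $\mathcal G$. By Lemma 12, the closed set
$$\mathcal B=\{x\in\mathbb R:\ \|\gamma x\|_{\mathbb Z}\le\beta/(p\Delta)\text{ for all }\gamma\in\mathcal G\}$$
meets every interval of some fixed length $2\Lambda$.

Each user rounds $|\tilde X|^2$ down to a point of $(\Delta/Q)\mathcal B$ and keeps the phase. The power changes by at most $2\Lambda\Delta/Q$. Hence $\xi\to0$, and $aQ\le|X_k|\le bQ$ for large $Q$.

Every knot value is now within $\beta/Q$ of $(\Delta/Q)\mathbb Z$, which defines the $G_i$. Since $\Psi_k=O(Q^2)$, we may take $F=O(Q^3)$, so the second term of $\Xi$ tends to zero. For large $Q$, (16) is at least $\log Q^2-C'K\epsilon$ with an absolute constant $C'$. Now let $\epsilon\to0$. ∎

## V. Discussion

Real interference alignment [13] also relies on Diophantine approximation, and our Borel–Cantelli arguments are of the same type. The roles of the coefficients are reversed, however. Rational coefficients reduce the degrees of freedom of linear interference channels [14], whereas here they are the most favorable. The reason is that XPM is observed modulo $2\pi$.

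A count explains the threshold at three users. A transmitter has about $Q^2$ powers that focus exactly at one receiver, but it needs only about $Q$ rings. Approximate focusing at a second receiver keeps a fraction $1/Q$ of these powers, which is just enough. A third receiver generically leaves too few.

The threshold need not limit structured systems. Suppose $h_{k\ell}=u+kv$ for $k\ne\ell$, as when the nonlinear coefficient is proportional to frequency on a uniform WDM grid. Then $d_\ell\le2$. By Theorem 5, any number of users have high-power pre-log 1 for almost all $(u,v)$.

GVM removes the arithmetic obstruction, because it makes the XPM phase continuous and lets the receiver measure its increments. As in [1], the receiver bandwidth may grow with the power. Our results concern the models of [1] and not the full nonlinear Schrödinger equation.

## VI. Conclusion

We determined when all users of the two fiber models in [1] can have pre-log 1. With GVM they always can, and the rate lost to XPM is uniformly bounded and vanishes at high power. Without GVM they can at high power exactly when every exponent $\omega_\ell$ is at most 1, and at low noise only when there is no XPM. We also found the low-noise region for nonzero XPM coefficients and the generic four-user high-power region. The generic high-power region for five or more users without GVM remains open.

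## Appendix A: Upper Bound on the Equivocation

The following is a Bhattacharyya bound with a mismatched metric, cf. [17].

**Lemma 11.** Let $Y=W+Z$, where $W$ takes values in a complex Hilbert space and $Z$ is unit-variance white Gaussian noise independent of $(W,U)$. Suppose $U$ is discrete and $\|W-w_U\|\le\delta$ for fixed vectors $w_u$. For any finite-to-one function $\varphi$,
$$H(\varphi(U)|Y)\le\log\Big(1+e^{2\delta^2}\sup_u\sum_{u':\,\varphi(u')\ne\varphi(u)}e^{-\|w_u-w_{u'}\|^2/8}\Big).$$

**Proof.** Assume that the right-hand side is finite. Let $m_u=\exp(\operatorname{Re}\langle Y,w_u\rangle-\|w_u\|^2/2)$. Use the auxiliary posterior that assigns to $v$ a probability proportional to $\sum_{\varphi(u)=v}m_u$. Entropy is at most cross-entropy, so
$$H(\varphi(U)|Y)\le\mathbb E\log\Big(1+\sum_{u':\,\varphi(u')\ne\varphi(U)}m_{u'}/m_U\Big).$$
For $d=w_{u'}-w_U$ we have
$$m_{u'}/m_U=\exp\big(\operatorname{Re}\langle W-w_U+Z,d\rangle-\|d\|^2/2\big).$$
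Its mean over $Z$ is at most $\exp(\delta\|d\|-\|d\|^2/4)\le\exp(2\delta^2-\|d\|^2/8)$. Jensen's inequality completes the proof. ∎

## Appendix B: Existence of Focusing Rings

We use the classical Fourier approach to Kronecker's theorem [16]. Fix a smooth, even function $\rho\ge0$ supported on $[-1,1]$, whose Fourier transform satisfies $\hat\rho\ge0$ and $\hat\rho(0)=1$. A suitable even bump function convolved with itself has these properties.

**Lemma 12.** Let $\gamma\in\mathbb R^m$ and $\eta_1,\dots,\eta_m,\Lambda>0$. Suppose
$$\Sigma=\sum_{c\in\mathbb Z^m:\ c\cdot\gamma\ne0}\hat\rho(\Lambda\,c\cdot\gamma)\prod_k\hat\rho(\eta_kc_k)<1 .$$
Then every closed interval of length $2\Lambda$ contains an $x$ with $\|\gamma_kx\|_{\mathbb Z}\le\eta_k$ for all $k$. For fixed $\gamma$ and $\eta$, the hypothesis holds for all large $\Lambda$.

**Proof.** Let $x_0$ be the midpoint of the interval. Poisson summation gives
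$$\int\frac1\Lambda\rho\Big(\frac{x-x_0}\Lambda\Big)\prod_k\sum_{p\in\mathbb Z}\frac1{\eta_k}\rho\Big(\frac{\gamma_kx-p}{\eta_k}\Big)dx
=\sum_{c\in\mathbb Z^m}\chi(x_0\,c\cdot\gamma)\,\hat\rho(\Lambda\,c\cdot\gamma)\prod_k\hat\rho(\eta_kc_k).$$
The terms with $c\cdot\gamma=0$ are nonnegative, and the term $c=0$ equals 1. The integral is therefore at least $1-\Sigma>0$. Any point where the integrand is positive has the required properties. The last claim follows by dominated convergence. ∎

## Appendix C: Distance Between Two Tones

**Lemma 13.** For complex $z,z'$ and real $v,v'$, let $\mu=\min\{1,(v-v')^2\}$. Then
$$\int_{-1/2}^{1/2}|z\chi(vu)-z'\chi(v'u)|^2du\ge\frac{|z-z'|^2}6+\frac{\mu|z|^2}3 .$$

**Proof.** Let $x=v-v'$ and $\sigma=\sin(\pi x)/(\pi x)$, with $\sigma=1$ at $x=0$. The integral equals
$$\frac{1+\sigma}2|z-z'|^2+\frac{1-\sigma}2|z+z'|^2 .$$
For $|x|\le1$, the product formula for the sine gives $0\le\sigma\le1-x^2$. Otherwise $|\sigma|\le1/\pi$. Hence $1+\sigma\ge2/3$ and $1-\sigma\ge2\mu/3$. Since $\mu\le1$, the integral is at least
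$$\frac16|z-z'|^2+\frac\mu6\big(|z-z'|^2+|z+z'|^2\big),$$
and the expression in parentheses is at least $2|z|^2$. ∎
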